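\documentclass[pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dw}{\downarrow}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Gap bounds and nearly optimal preparation of the Kondo singlet\\ in alkaline-earth atom arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous bounds for the Kondo impurity problem in arrays of alkaline-earth(-like) atoms, valid for any system size, antiferromagnetic exchange and potential scattering. We prove that the gap above the Kondo singlet is at least the splitting of the Fermi level between the atomic singlet and triplet interaction potentials. This bound is exact at first order in the exchange and at infinite exchange, and it shows that the gap of a half-filled $L$-site chain is of order $1/L$. On rings, the need to compensate potential scattering depends on $L$ modulo four: the uncompensated seven-site ytterbium ring has a free moment, whereas the five- and nine-site rings have a gapped singlet. Finally, a spin-independent superlattice ramp prepares the Kondo singlet of an open chain from a product state in a time $O(L\ln^3L)$, with or without compensation. This is optimal up to the logarithms.
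\end{abstract}

\maketitle

\section{Introduction}

The screening of a localized spin by mobile fermions is a basic problem of correlated matter~\cite{Hewson,Wilson}. In a finite bath, its simplest signature is a singlet ground state separated by a gap from magnetic excitations~\cite{Thimm,Kaul}. Alkaline-earth(-like) atoms (AEAs) provide the required spin exchange between their ground and clock states~\cite{Gorshkov}, but the same collisions also produce strong potential scattering.

Amaricci \emph{et al.}~\cite{Amaricci} showed by exact diagonalization of a seven-site ring that the potential scattering of $^{171}$Yb suppresses the Kondo effect, and that a local light shift restores it. They also proposed to prepare the singlet by lowering a staggered magnetic field, and checked numerically that the gap of this ring stays open. Maki, Stocker and Zilberberg~\cite{Maki} then studied longer and interacting chains with perturbative scaling and matrix product states, finding regimes where screening survives potential scattering. These works leave open which gap can be guaranteed in a given array, and how the preparation time grows with its size.

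Exact results answer these questions only in part. The ground-state spin of a finite Kondo problem follows from a sign rule~\cite{Mattis,Kaul}. Kaul \emph{et al.}~\cite{Kaul} computed the excitations at weak and strong coupling, and assumed that the lowest one remains a triplet in between. Recent Lee--Yang methods give gaps for large classes of spin and fermion models~\cite{RT,BGLW,RMZT}, but these bounds are proportional to an applied field and vanish at the end of the ramp. Impurity models also admit polynomial-time digital algorithms~\cite{Arunachalam,Jiang}. The high-precision ground-state preparation of Ref.~\cite{JiangJu} takes an inverse-polynomial gap as a hypothesis.

In this work, we bound the zero-field gap at all couplings in terms of single-particle levels, and we prove that the lowest excitation is a triplet. We use the bound to find how much compensation a ring needs, and to construct an analog preparation protocol whose duration is nearly linear in the length of the chain. We are not aware of an earlier gap bound or ramp-time bound of this kind. All results are analytical.

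Section~\ref{sec:model} introduces the model and Sec.~\ref{sec:gap} presents the gap bounds. We apply them to rings in Sec.~\ref{sec:ring} and to state preparation in Sec.~\ref{sec:prep}, and conclude in Sec.~\ref{sec:concl}. The proofs are given in Appendices~\ref{app:gap}--\ref{app:seven}.

\section{Kondo model and tuning parameters}\label{sec:model}

We consider $N$ mobile fermions on $L$ sites and a spin-$1/2$ impurity pinned at site $0$,
\begin{equation}\label{eq:H}
\hat H=\sum_{ij\sigma}h_{ij}\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+K\,\hat{\mathbf S}\cdot\hat{\mathbf s}_0+U\hat n_0 .
\end{equation}
This is the model of Ref.~\cite{Amaricci}, with $K=-J>0$ and $\hbar=1$. Here $h$ is any real symmetric matrix, so it may include a trap or disorder, and $U$ includes any compensating light shift. A single fermion on the impurity site has the interaction energy
\begin{equation}
U^+_{eg}=U-\tfrac34K\quad\text{or}\quad U^-_{eg}=U+\tfrac14K
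\end{equation}
in the spin-singlet or spin-triplet channel, respectively. For uncompensated $^{171}$Yb we adopt the ratio $U=2.75K$ of Ref.~\cite{Amaricci}, which gives $U^+_{eg}=2K$ and $U^-_{eg}=3K$.

The impurity couples only to the orbitals spanned by $\ket0,h\ket0,h^2\ket0,\dots$, which we call \emph{bright}. In the Lanczos basis they form an open chain of $D\le L$ sites with the impurity at one end~\cite{Wilson}. The remaining \emph{dark} orbitals vanish on site $0$ and decouple. An open chain with the impurity at its end has no dark orbitals.

Our bounds involve the bright levels $\eps_1(u)<\dots<\eps_D(u)$ of the single-particle Hamiltonian
\begin{equation}
h(u)=h+u\ket0\bra0 .
\end{equation}
The slope $w_k=d\eps_k/du>0$ is the weight of level $k$ on site $0$. As $u$ runs over the real line, $\eps_k(u)$ sweeps the interval $(e_{k-1},e_k)$, where $e_1<\dots<e_{D-1}$ are the levels of the bright chain with site $0$ removed. We set $e_0=\eps_0=-\infty$ and $e_D=\eps_{D+1}=+\infty$.

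\section{Gap of the Kondo singlet}\label{sec:gap}

We first consider the bright chain with $N=2n-1$ fermions, $1<n<D$. Its ground state $\ket\psi$ is a unique singlet~\cite{Mattis,Kaul}, which we call the Kondo singlet. Let $\Delta$ be the gap to the first excited state with the same $N$.

\emph{For every $h$, $U$ and $K>0$, the first excited level contains a triplet, and}
\begin{equation}\label{eq:main}
\Delta_*\le\Delta\le\eps_{n+1}(U-\tfrac14K)-\eps_{n-1}(U+\tfrac34K),
\end{equation}
\emph{where}
\begin{equation}\label{eq:star}
\begin{split}
\Delta_*=\max\big\{&\eps_n(U+\tfrac14K)-\eps_n(U-\tfrac34K),\\
&\eps_n(U+\tfrac34K)-\eps_n(U-\tfrac14K)\big\}.
\end{split}
\end{equation}
\emph{Moreover, adding $p$ fermions to $\ket\psi$ raises the energy by at least $p\mu_+$, and removing $p$ fermions lowers it by at most $p\mu_-$, with}
\begin{equation}\label{eq:mu}
\mu_\pm=\eps_n(U\pm\tfrac34K).
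\end{equation}

The proof is in Appendix~\ref{app:gap}. The first entry of Eq.~\eqref{eq:star} is $\eps_n(U^-_{eg})-\eps_n(U^+_{eg})$, the singlet--triplet splitting that a single atom in level $n$ would have. The presence of the Fermi sea therefore never reduces this splitting. The second entry is its counterpart for a hole.

The lower bound is sharp in both limits. For $K\to0$, both $\Delta$ and $\Delta_*$ equal $Kw_n(U)+O(K^2)$. For $K\to\infty$, both sides of Eq.~\eqref{eq:main} tend to $e_n-e_{n-1}$, the level spacing at the strong-coupling fixed point~\cite{Nozieres}. The spectral representation of the impurity susceptibility also gives $\chi_{zz}\le1/(2\Delta_*)$ at zero temperature, which excludes a Curie law.

As an example, take a uniform open chain with tunneling $t$, odd $L\ge5$, $N=L$ and the impurity at one end. With $t_L=t\cos(\pi/2L)$, Appendix~\ref{app:chain} gives
\begin{equation}\label{eq:chain}
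\frac{2t_L}{L+1}\left[\arctan\frac{U^-_{eg}}{t_L}-\arctan\frac{U^+_{eg}}{t_L}\right]\le\Delta\le\frac{6\pi t}{L}.
\end{equation}
The gap is thus of order $t/L$ for all fixed $K$ and $U$. At small $K$, potential scattering reduces the lower bound by the factor $1+U^2/t_L^2$, in line with the reduced effective exchange found by scaling arguments~\cite{Maki}. For $U=0$ and $K=t_L$ we obtain $\Delta\ge1.77\,t_L/(L+1)$. For uncompensated $^{171}$Yb the bound is largest at $K=t_L/\sqrt6$, where it gives $\Delta\ge0.40\,t_L/(L+1)$.

\section{Compensating potential scattering on rings}\label{sec:ring}

In other geometries, a fermion can escape from the singlet into a dark orbital. Nodes at the impurity and the particle number are known to matter in finite Kondo systems~\cite{Affleck,Schwabe}. Equation~\eqref{eq:mu} controls these effects at arbitrary coupling.

Let the dark levels up to $d_-$ be doubly occupied and those from $d_+$ upward be empty. Any other filling with the same total particle number pairs each added fermion with a removed one. The product of $\ket\psi$ with the closed dark shell therefore lies below all other states by at least
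\begin{equation}\label{eq:dark}
\min\big\{\Delta_*,\ \min(\mu_+,d_+)-\max(\mu_-,d_-)\big\},
\end{equation}
whenever this number is positive. This criterion applies to lattices of any dimension.

On a uniform ring of odd length $L\ge5$, the bright levels are $\eps_k(0)=-2t\cos[2\pi(k-1)/L]$, and each level with $k\ge2$ has a degenerate dark partner of odd parity. We set $N=L$. For $L=4n-5$ we have $d_-=\eps_{n-1}(0)$ and $d_+=\eps_n(0)$. For $L=4n-3$ we have $d_-=\eps_n(0)$ and $d_+=\eps_{n+1}(0)$. In both cases $\eps_{n-1}(0)<\mu_\pm<\eps_{n+1}(0)$. Hence \emph{the Kondo singlet is the unique ground state whenever}
\begin{equation}\label{eq:window}
\begin{aligned}
U&<+\tfrac34K&&(L=7,11,15,\dots),\\
U&>-\tfrac34K&&(L=5,9,13,\dots).
\end{aligned}
\end{equation}
The constants $3/4$ cannot be improved. At first order in $U$ and $K$, moving a fermion out of or into the bright level $n$ costs $(2/L)(\frac34K\mp U)$, respectively.

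For the seven-site ring of Ref.~\cite{Amaricci}, the light shift thus only needs to make the singlet channel attractive, $U^+_{eg}<0$. Without it, the singlet is lost. We prove in Appendix~\ref{app:seven} that for $U=2.75K$ and $0<K\le t$ one fermion moves to the dark orbital and the impurity carries a free moment. This explains the Curie law observed in Ref.~\cite{Amaricci} as the result of a level crossing.

That crossing is absent for $L=5,9,13,\dots$, at any repulsive $U$. On these rings the Fermi level is $\eps_n=2t\sin\theta$, where
\begin{equation}
u=2t\cos\theta\,\tan\Big(\frac\pi4+\frac{L\theta}2\Big),\qquad|\theta|<\frac{\pi}{2L}.
\end{equation}
For uncompensated $^{171}$Yb at $K=t$, the value $u=U^+_{eg}=2t$ gives $\theta=0$, while $u=U^-_{eg}=3t$ gives $\tan(L\theta/2)\ge1/5$. Since $\mu_->d_-$ and $\mu_+-\mu_-\ge\Delta_*$, the gap of the whole ring is at least
\begin{equation}
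2t\sin\Big(\frac2L\arctan\frac15\Big).
\end{equation}
This exceeds $0.157\,t$ for five sites and $0.087\,t$ for nine sites, with no corrective light shift.

\section{Preparing the Kondo singlet with ytterbium atom arrays}\label{sec:prep}

Equation~\eqref{eq:main} holds for every spin-independent potential. This suggests starting from a band insulator in a superlattice, as is done for the Hubbard model~\cite{Lubasch,Xu}, instead of using a staggered magnetic field. No spin-dependent light shifts are then needed during the ramp.

We take an open chain $j=0,\dots,L-1$ with odd $L\ge3$ and $N=L$, so that $n=(L+1)/2$. We add a potential $+M$ on the odd sites and $-M$ on the even sites $j\ge2$. We assume $U\ge0$; the case $U<0$ follows by a particle--hole transformation, which reverses $M$. With $M_0=U+K+2t$, the protocol has three steps.

(i) At zero tunneling and $M=M_0$, place two atoms on each even site $j\ge2$. Leave the odd sites empty and prepare the singlet pair $\ket{eg^+}$ on site $0$, as in Ref.~\cite{Amaricci}. This product state is the ground state.

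(ii) Raise the tunneling linearly to $t$ in a time $T/2$.

(iii) Remove the superlattice in a time $T/2$, following
\begin{equation}\label{eq:ramp}
M(s)+\frac tL=\Big(M_0+\frac tL\Big)e^{-\lambda s},\qquad0\le s\le1,
\end{equation}
where $s$ is the rescaled time and $\lambda=\ln(1+M_0L/t)$.

Here and below, $c$ and $C$ denote positive constants that depend only on $K/t$ and $U/t$ and may change from line to line. \emph{Throughout the protocol the gap obeys}
\begin{equation}\label{eq:Gamma}
\Delta\ge\Delta_*\ge\Gamma\equiv c\,(M+t/L),
\end{equation}
\emph{and the final state $\ket{\Psi}$ satisfies, up to a phase,}
\begin{equation}\label{eq:time}
\big\|\ket{\Psi}-\ket\psi\big\|\le C\,\frac{L\ln^3L}{tT}.
\end{equation}
If $U^+_{eg}\ge0$, as for uncompensated $^{171}$Yb, the explicit lower bound in Eq.~\eqref{eq:chain} holds during the whole of step (iii). These statements are proved in Appendices~\ref{app:chain} and~\ref{app:time}.

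The usual adiabatic estimate~\cite{JRS} involves the norm of $\partial_s\hat H$, which is extensive, and it would give a higher power of $L$. We avoid this loss by showing that the impurity changes the response to any one-body perturbation only logarithmically.

The scaling in Eq.~\eqref{eq:time} is nearly optimal. Allow any evolution with nearest-neighbor tunneling amplitudes at most $t$ and arbitrary parity-conserving on-site terms, starting from a product of on-site states of definite fermion parity. \emph{For large $L$, coming within distance $1/4$ of $\ket\psi$ requires $T\ge cL/t$} (Appendix~\ref{app:lower}). A linear scaling was previously obtained for Lorentz-invariant critical models by a different, nonadiabatic method~\cite{Agarwal}.

\section{Conclusions and perspectives}\label{sec:concl}

We have shown that a single-particle calculation certifies the gap of a finite Kondo problem at any coupling. The bound gives a compensation window for rings and identifies geometries in which $^{171}$Yb has a gapped singlet without compensation. It also yields a preparation protocol whose duration is optimal up to logarithms, and it supplies the gap hypothesis of Ref.~\cite{JiangJu} for the half-filled Kondo chain.

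The lower bound does not contain the logarithmic growth of the effective exchange with $L$. It therefore does not determine the bulk Kondo temperature or the existence of a resistivity minimum. We have not optimized the constant in Eq.~\eqref{eq:time}, and our proof does not cover the staggered magnetic field of Ref.~\cite{Amaricci}. It also requires a pinned impurity and a noninteracting bath, the latter being a good approximation for $^{171}$Yb. Interacting baths and several impurities are natural next steps.

\appendix

\section{Derivation of the gap bounds}\label{app:gap}

\subsection{Sign structure}

We use the Lanczos basis $j=0,\dots,D-1$, with all tunneling matrix elements negative. We unfold the two spin species onto one line: a fermion on site $j$ has coordinate $z=j+\frac12$ if its spin is up and $z=-j-\frac12$ if it is down. Basis states are products of creation operators in the order $z_1<\dots<z_N$, with an extra minus sign when the impurity is $\Downarrow$. The spin-flip term then moves a fermion between $z=-\frac12$ and $z=\frac12$ with amplitude $-K/2$, and all off-diagonal elements of $\hat H$ are nonpositive. This is the sign rule of Refs.~\cite{Mattis,Kaul}.

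Let $(a,b)$ be the sector with $a$ up and $b$ down spins, counting the impurity. Tunneling and spin flips connect all its configurations. By the Perron--Frobenius theorem, its ground state is unique and has strictly positive amplitudes for every $K>0$. The total spin of this state is then independent of $K$ and can be read off at $K\to0^+$. It is $0$ in $(k,k)$, $1/2$ in $(k,k\pm1)$, and $1$ in $(n\pm1,n\mp1)$. We denote by $E_N$ the ground energy with $N$ fermions, and by $E^{\rm t}$ that of the sectors $(n\pm1,n\mp1)$.

\subsection{Addition energies}

Let $\ket\alpha$ and $\ket{\alpha'}$ be the ground states of $(a,b)$ and $(a,b+1)$, and let $\omega$ be the energy of the second minus that of the first. We need the four transitions
\begin{equation}\label{eq:four}
\begin{gathered}
(k,k-1)\to(k,k),\qquad(k,k)\to(k,k+1),\\
(n-1,n)\to(n-1,n+1),\\
(n+1,n-1)\to(n+1,n),
\end{gathered}
\end{equation}
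with $1\le k\le D$. The equation of motion is
\begin{equation}\label{eq:eom}
\begin{split}
[\hat H,\hat c^\dagger_{j\dw}]&=\sum_i\hat c^\dagger_{i\dw}h(U)_{ij}+\delta_{j0}\hat O,\\
\hat O&=\tfrac K2\big(\hat S^-\hat c^\dagger_{0\up}-\hat S^z\hat c^\dagger_{0\dw}\big).
\end{split}
\end{equation}
Write $\langle\hat X\rangle=(-1)^b\bra{\alpha'}\hat X\ket\alpha$. The quasiparticle (Dyson) orbital $\chi_j=\langle\hat c^\dagger_{j\dw}\rangle$ then obeys
\begin{equation}\label{eq:dyson}
[\omega-h(U)]\ket\chi=\langle\hat O\rangle\ket0 .
\end{equation}

A creation operator on site $0$ must be moved past all down fermions. There are $b$ of them if the impurity is $\Uparrow$ and $b-1$ if it is $\Downarrow$. Positivity of the two ground states therefore gives
\begin{equation}
\begin{gathered}
\chi_0=A-B,\qquad\langle\hat S^z\hat c^\dagger_{0\dw}\rangle=\tfrac12(A+B),\\
\langle\hat S^-\hat c^\dagger_{0\up}\rangle=-F,
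\end{gathered}
\end{equation}
with $A,B,F\ge0$. Here $A$ and $B$ collect the configurations with impurity $\Uparrow$ and $\Downarrow$, and the last sign comes from the convention for $\Downarrow$. In each transition the initial sector has a configuration with no down fermion on site $0$, so $A+B>0$. It follows that
\begin{equation}
\langle\hat O\rangle=-\gamma\,(A+B),\qquad\gamma\ge K/4 .
\end{equation}

Spin symmetry improves this for the first two transitions. Applying the total lowering operator twice to $\hat S^+\hat c^\dagger_{0\up}$ shows that $\hat S^-\hat c^\dagger_{0\up}+2\hat S^z\hat c^\dagger_{0\dw}$ belongs to a tensor of rank $3/2$. It has no matrix element between a singlet and a doublet. Thus $F=A+B$ and $\gamma=3K/4$ in these cases.

Now suppose that $\omega$ is an eigenvalue of $h(u)$. The eigenvector does not vanish on site $0$, so projecting Eq.~\eqref{eq:dyson} on it gives $(u-U)(A-B)=-\gamma(A+B)$. Since $|A-B|\le A+B$, we conclude that
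\begin{equation}\label{eq:forbid}
\omega\ne\eps_l(u)\quad\text{for all $l$ and all }|u-U|<\gamma .
\end{equation}

For small $K$, first-order perturbation theory places the four differences in Eq.~\eqref{eq:four} at $\eps_k-\frac34Kw_k$, $\eps_k+\frac34Kw_k$, $\eps_n+\frac14Kw_n$ and $\eps_n-\frac14Kw_n$, all evaluated at $u=U$. They are continuous in $K$ and never meet a level of $h(U)$. Each therefore stays between the same two consecutive levels for all $K>0$. Removing the values excluded by Eq.~\eqref{eq:forbid} leaves
\begin{widetext}
\begin{align}
\eps_{k-1}(U+\tfrac34K)&\le E_{2k-1}-E_{2k-2}\le\eps_k(U-\tfrac34K),\label{eq:i1}\\
\eps_{k}(U+\tfrac34K)&\le E_{2k}-E_{2k-1}\le\eps_{k+1}(U-\tfrac34K),\label{eq:i2}\\
\eps_{n}(U+\tfrac14K)&\le E^{\rm t}-E_{2n-2}\le\eps_{n+1}(U-\tfrac14K),\label{eq:i3}\\
\eps_{n-1}(U+\tfrac14K)&\le E_{2n}-E^{\rm t}\le\eps_{n}(U-\tfrac14K).\label{eq:i4}
\end{align}
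\end{widetext}
Equations~\eqref{eq:i1} and~\eqref{eq:i2} show that $E_{N+1}-E_N\ge\mu_+$ for $N\ge2n-1$ and $E_N-E_{N-1}\le\mu_-$ for $N\le2n-1$. This proves the statement on $\mu_\pm$. At $k=n$, subtracting Eq.~\eqref{eq:i1} from Eq.~\eqref{eq:i3}, and Eq.~\eqref{eq:i4} from Eq.~\eqref{eq:i2}, proves Eq.~\eqref{eq:main} with $\Delta$ replaced by $E^{\rm t}-E_{2n-1}$.

\subsection{The lowest excitation is a triplet}

It remains to exclude a lower excited singlet. We use positive correlations to locate the gap in the odd sector, an idea familiar from field theory~\cite{Simon} and from monotone Markov chains~\cite{Nacu}.

Every multiplet appears in the sector $(n,n)$. Its configurations form the set
\begin{equation}
\mathcal C=\{z_1<\dots<z_N:\ z_{n-1}<0<z_{n+1}\},
\end{equation}
and the impurity is $\Uparrow$ exactly when $z_n<0$. We order $\mathcal C$ componentwise. It is closed under the componentwise maximum $\vee$ and minimum $\wedge$.

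On site $0$, fermion $n$ is always antiparallel to the impurity, and every other fermion is parallel to it. Hence
\begin{equation}
\hat H=\Pi\sum_{i=1}^Nh^{(i)}\,\Pi ,
\end{equation}
where $\Pi$ is the indicator of $\mathcal C$ and $h^{(i)}$ acts only on $z_i$. Each $h^{(i)}$ is tridiagonal, with the Lanczos chain on both arms and $-K/2$ on the central bond. Its extra potential at $z=\pm\frac12$ is $U-K/4$ for $i=n$ and $U+K/4$ otherwise.

A function $f\ge0$ on a product of finite ordered sets is log-supermodular if
\begin{equation}\label{eq:mtp}
f(z\vee z')f(z\wedge z')\ge f(z)f(z').
\end{equation}
This property is preserved by products, limits and summation over some of the variables~\cite{KR}. For small $\tau>0$, each matrix $1-\tau h^{(i)}$ is nonnegative and log-supermodular in its two indices. Indeed, the only nontrivial case of Eq.~\eqref{eq:mtp} compares two adjacent diagonal elements with a product of order $\tau^2$. The kernel
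\[
\Pi\bigotimes_i(1-\tau h^{(i)})\,\Pi=\Pi-\tau\hat H+O(\tau^2)
\]
is thus log-supermodular. We apply its powers to the indicator of $\mathcal C$, let $\tau\to0$ at fixed imaginary time, and then let that time diverge. This shows that the ground-state amplitude $\psi(z)$, extended by zero outside $\mathcal C$, satisfies Eq.~\eqref{eq:mtp}.

Consider the Markov chain with jump rates $-H_{zz'}\psi(z')/\psi(z)$. Its generator is $\mathcal L=-\psi^{-1}(\hat H-E_{2n-1})\psi$. Let $\mathbf 1_i$ be the unit step of fermion $i$. If $z\le z'$ and $z_i=z_i'$, Eq.~\eqref{eq:mtp} gives
\begin{equation}
\frac{\psi(z+\mathbf 1_i)}{\psi(z)}\le\frac{\psi(z'+\mathbf 1_i)}{\psi(z')},
\end{equation}
and the reverse inequality for $-\mathbf 1_i$. Two ordered copies can therefore be coupled so that they stay ordered, by letting coinciding coordinates jump together at the smaller rate. Hence $e^{\tau\mathcal L}$ maps increasing functions to increasing functions.

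Increasing functions span all functions on $\mathcal C$. So some increasing $f$, of zero mean with respect to $\psi^2$, overlaps the eigenspace of $\mathcal L$ at $-\Delta$. The limit $g=\lim_{\tau\to\infty}e^{\tau\Delta}e^{\tau\mathcal L}f$ is a nonconstant increasing eigenfunction.

The reflection $\iota z=(-z_N,\dots,-z_1)$ reverses the order and is a symmetry of $\hat H$ and $\psi$. The eigenfunction $g-g\circ\iota$ is odd under $\iota$. It is nonzero, because $g$ is strictly larger at the top element of $\mathcal C$ than at the bottom one. Up to a global phase, $\iota$ is the spin rotation by $\pi$ about the $x$ axis, so all singlets have the same parity as $\psi$. The excited state $\psi\,(g-g\circ\iota)$ thus has no singlet component, and its energy is at least $E^{\rm t}$. Since $E^{\rm t}$ is itself the energy of an excited triplet, $\Delta=E^{\rm t}-E_{2n-1}$.

\section{Fermi level of the staggered chain}\label{app:chain}

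We set $t=1$ and $L=2m+1$, so that $n=m+1$. With site $0$ removed, the levels are
\begin{equation}\label{eq:bath}
\pm\sqrt{M^2+4\cos^2(\pi k/L)},\qquad k=1,\dots,m .
\end{equation}
Thus $\eps\equiv\eps_n(u)$ lies in $(-e_n,e_n)$, with $e_n^2=M^2+4\sin^2(\pi/2L)$. At $M=0$, the upper bound in Eq.~\eqref{eq:main} is less than $e_{n+1}-e_{n-2}=4\sin(3\pi/2L)$. This gives the upper bound in Eq.~\eqref{eq:chain}.

We next show that, for all $M\ge0$ and $u\ge0$,
\begin{equation}\label{eq:weight}
\frac1{w_n(u)}\le\frac{L+1}2\Big(1+\frac{u^2}{t_L^2}\Big).
\end{equation}
At $M=0$ this extends to $u<0$, because $\eps_n(-u)=-\eps_n(u)$. Integrating $w_n$ from $U^+_{eg}$ to $U^-_{eg}$ then gives the lower bound in Eq.~\eqref{eq:chain}, and also its extension to all $M$ when $U^+_{eg}\ge0$.

Let $\varphi$ be the eigenvector, and let $X$ and $Y$ be the sums of $\varphi_r^2/\varphi_0^2$ over even and odd $r$. Then $1/w_n=X+Y$ and $\varphi_1/\varphi_0=u-\eps$. Since $\eps_n(-M)=-M$, we only need $\eps\ge-M$. The points $\eps=\pm M$ follow by continuity.

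For $|\eps|<M$, define $\rho^2=(M+\eps)/(M-\eps)$ and $\sinh\kappa=M\rho/(1+\rho^2)$. The eigenvalue equation is solved by
\begin{equation}\label{eq:hyp}
\begin{gathered}
\varphi_{2j}=(-1)^j\cosh[(L-2j)\kappa],\\
\varphi_{2j+1}=(-1)^j\rho\sinh[(L-2j-1)\kappa],\\
u=\rho\cosh\kappa\,\tanh L\kappa-\frac M{1+\rho^2}.
\end{gathered}
\end{equation}
If $\eps\ge0$, the amplitudes decrease along each sublattice and $0\le u-\eps\le u$. So $X\le m+1$ and $Y\le mu^2$, which implies Eq.~\eqref{eq:weight}. If $\eps<0$, we multiply the eigenvalue equation by $\varphi_r$ and sum over each sublattice. Equating the two expressions for the kinetic energy gives $(M+\eps)X+(M-\eps)Y=u+M$. Hence
\begin{equation}
X+Y\le\frac{u+M}{\eps+M}=\frac12\Big(1+\frac{\tanh L\kappa}{\tanh\kappa}\Big)\le\frac{L+1}2 .
\end{equation}

For $M<\eps<e_n$, define $\rho^2=(\eps+M)/(\eps-M)\ge1$ and $4\sin^2\theta=\eps^2-M^2$, with $0<\theta<\pi/2L$. Now
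\begin{equation}
\begin{gathered}
\varphi_{2j}=(-1)^j\cos[(L-2j)\theta],\\
\varphi_{2j+1}=(-1)^j\rho\sin[(L-2j-1)\theta],\\
u=\rho\cos\theta\,\tan L\theta+\tfrac12(\eps-M).
\end{gathered}
\end{equation}
The function $\cos^2x+\rho^2\sin^2x$ is nondecreasing on $[0,\pi/2]$. Each of the $m+1$ sums $\varphi_{2j}^2+\varphi_{2j+1}^2$, with $\varphi_L=0$, is therefore at most $\varphi_0^2(1+\rho^2\tan^2L\theta)$. Since $\rho\tan L\theta\le u/t_L$, this completes the proof of Eq.~\eqref{eq:weight}.

We now derive Eq.~\eqref{eq:Gamma} for step (iii). Let $u_1=U+K/4>0$ and $u_2=U+3K/4$, so that $\Delta_*\ge\int_{u_1}^{u_2}w_n\,du$. Equation~\eqref{eq:weight} gives $\Delta_*\ge c/L$, which suffices when $ML$ is below any fixed constant. For larger $ML$, set $\rho_1=u_1/(1+M_0)$ and $\rho_2=2(u_2+M_0)$. On $[\rho_1,\rho_2]$ we have $\kappa\ge cM$, so $\tanh L\kappa\ge\frac12$ once $ML\ge C$. Equation~\eqref{eq:hyp} then gives $u\le u_1$ at $\rho_1$ and $u\ge u_2$ at $\rho_2$. Because $u$ increases with $\rho$, every $u\in[u_1,u_2]$ has $\kappa\ge cM$. Summing the decaying amplitudes yields
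\begin{equation}
X+Y\le\frac{4+(u-\eps)^2}{1-e^{-4\kappa}}\le\frac CM ,
\end{equation}
and hence $\Delta_*\ge cM$.

In step (ii), the bond to site $0$ has norm at most $1$ and $|e_k|\ge M_0$. For $|u|\le U+K$, Weyl's inequality gives $|\eps-u|\le1$, so $|\eps-e_k|\ge1$ for all $k$. Solving for the amplitudes on the sites $r\ge1$ gives $1/w_n\le2$. Thus $\Delta_*\ge K/2$, which extends to zero tunneling by continuity.

\section{Duration of the ramp}\label{app:time}

\subsection{Response to one-body perturbations}

We keep $t=1$ and write $\ell=\ln L$. Fix a point on the path, with ground state $\ket\psi$ and energy $E$. For a Hermitian matrix $q$, let $\hat Q=\sum_{ij\sigma}q_{ij}\hat c^\dagger_{i\sigma}\hat c_{j\sigma}$. We show that, at $N=L$,
\begin{equation}\label{eq:form}
\begin{gathered}
\pm\big(\hat Q-\bra\psi\hat Q\ket\psi\big)\le C\,\nu\,\|q\|\,(\hat H-E+\Gamma),\\
\nu=\ell/\Gamma+\sqrt{L\ell/\Gamma}.
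\end{gathered}
\end{equation}

For a Hermitian one-body matrix $\mathsf A$, let $\Omega(\mathsf A)$ be the lowest eigenvalue of $\sum\mathsf A_{ij}\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+K\hat{\mathbf S}\cdot\hat{\mathbf s}_0$ over all particle numbers. At $K=0$ it equals $\Omega_0(\mathsf A)=\Tr\mathsf A-\Tr|\mathsf A|$. Put $\eta=\|q\|$.

\emph{Impurity contribution.} At inverse temperature $\beta$, the Liouvillian $\mathcal K$ (the commutator with this Hamiltonian) is self-adjoint for the product $(\hat X,\hat Y)=\langle\{\hat X^\dagger,\hat Y\}\rangle_\beta$. The Green's function $G_{ij}(z)=(\hat c^\dagger_{i\dw},(z-\mathcal K)^{-1}\hat c^\dagger_{j\dw})$ therefore obeys $\|G(i\omega)\|\le1/|\omega|$, as does $G_0(z)=(z-\mathsf A)^{-1}$. Using Eq.~\eqref{eq:eom} twice, with $\mathsf A$ in place of $h(U)$, gives the standard $T$-matrix identity~\cite{Hewson}
\begin{equation}
G-G_0=G_0\ket0\,(\hat O,(z-\mathcal K)^{-1}\hat O)\,\bra0G_0 .
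\end{equation}
There is no static term because $\langle\hat S^z\rangle_\beta=0$. This difference has rank one, and $(\hat O,\hat O)\le2K^2$. Its trace norm at $z=i\omega$ is thus at most $2\min(|\omega|^{-1},K^2|\omega|^{-3})$.

Summing over Matsubara frequencies, the one-body density matrices with and without exchange differ by at most $C\ln(2+\beta K)$ in trace norm, for every $\mathsf A$. Related compression properties of impurity states appear in Refs.~\cite{BG,Arunachalam,Jiang}. The density matrix is the derivative of the free energy with respect to $\mathsf A$, and each free energy is within $(2L+1)\beta^{-1}\ln2$ of its ground-state value. Integrating from $\mathsf A$ to $\mathsf A+q$ with $\beta=L^2$, we find
\begin{equation}\label{eq:imp}
\big|(\Omega-\Omega_0)(\mathsf A+q)-(\Omega-\Omega_0)(\mathsf A)\big|\le C\Big(\eta\ell+\frac1L\Big).
\end{equation}

\emph{Free contribution.} For Hermitian $Z$ and $W>0$, the Cauchy--Schwarz inequality gives $2\Tr|Z|\le\Tr(W+ZW^{-1}Z)$. Taking $Z=\mathsf A+q$ and $W=|\mathsf A|+\eta$ yields
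\begin{equation}\label{eq:free}
\Omega_0(\mathsf A+q)\ge\Omega_0(\mathsf A)+y(q)-\eta^2\Tr W^{-1},
\end{equation}
where $y(q)=\Tr(q-\mathsf AW^{-1}q)$ is odd in $q$.

Now choose $\mathsf A=h(U)-\mu$ with $\mu=(\mu_++\mu_-)/2$. By Eq.~\eqref{eq:mu}, $\ket\psi$ attains $\Omega(\mathsf A)$. We have $e_n\le M+\pi/L$, so Eq.~\eqref{eq:Gamma} gives $e_n-|\mu|\ge\Delta_*/2\ge c\,e_n$. Hence $|e_k-\mu|\ge c|e_k|$ for all $k$. Interlacing and Eq.~\eqref{eq:bath} in step (iii), or $|e_k|\ge M_0$ in step (ii), then give
\begin{equation}
\Tr W^{-1}\le\frac1\eta+\sum_k\frac1{|e_k-\mu|}\le\frac1\eta+CL\ell .
\end{equation}

We combine these estimates with the variational inequality $\hat H-\mu\hat N\pm\hat Q\ge\Omega(\mathsf A\pm q)$. At $N=L$ the result is
\begin{equation}
\pm[\hat Q-y(q)]\le\hat H-E+r,
\end{equation}
with $r=C(\eta\ell+\eta^2L\ell+1/L)$. Taking the expectation in $\ket\psi$ shows that $y(q)$ may be replaced by $\bra\psi\hat Q\ket\psi$ if $r$ is doubled. For $\eta=1/\nu$ we have $r\le C\Gamma$. Rescaling $q$ proves Eq.~\eqref{eq:form}.

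\subsection{Adiabatic error}

We treat steps (ii) and (iii) separately, with primes denoting derivatives with respect to $s\in[0,1]$. Choose $\psi(s)$ real. Let $P$ be its projector and $R=(\hat H-E)^{-1}(1-P)$, and put $V=\hat H'-E'$. Then $\psi'=-RV\psi=(\hat H-E)\xi$, where $\xi=-R^2V\psi$.

We follow the usual integration by parts~\cite{JRS}. The propagator $\mathcal U$ generated by $\frac T2(\hat H-E)$ satisfies
\[
(\mathcal U^\dagger\psi)'=\frac2{iT}\big[(\mathcal U^\dagger\xi)'-\mathcal U^\dagger\xi'\big].
\]
The error of one step is therefore at most
\begin{equation}\label{eq:adia}
\frac2T\Big(\|\xi(0)\|+\|\xi(1)\|+\int_0^1\|\xi'\|\,ds\Big).
\end{equation}
From $R'=-RVR+PVR^2+R^2VP$ we obtain
\begin{equation}
\xi'=\big(RVR^2V-PVR^3V+2R^2VRV-R^2\hat H''\big)\psi .
\end{equation}

Let $\Lambda=\hat H-E+\Gamma$. Equation~\eqref{eq:form} gives $\|\Lambda^{-1/2}V\Lambda^{-1/2}\|\le a_1\equiv C\nu\|h'\|$. Likewise, $\hat H''$ minus its expectation obeys this bound with $a_2\equiv C\nu\|h''\|$. Since the gap is at least $\Gamma$, for $k\ge1$,
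\[
\|\Lambda^{1/2}R^k\Lambda^{1/2}\|\le2\Gamma^{1-k},\quad\|R^k\Lambda^{1/2}\|\le\sqrt2\,\Gamma^{1/2-k},
\]
while $\Lambda\psi=\Gamma\psi$. Inserting $\Lambda^{1/2}\Lambda^{-1/2}$ on both sides of each $V$ and $\hat H''$ gives
\begin{equation}
\|\xi\|\le\frac{Ca_1}\Gamma,\qquad\|\xi'\|\le\frac{C(a_1^2+a_2)}\Gamma .
\end{equation}

In step (ii), $\Gamma\ge c$, $a_1^2\le CL\ell$ and $a_2=0$. The error is at most $CL\ell/T$.

In step (iii), $\ell\le\lambda\le C\ell$, so $\|h'\|\le C\ell\Gamma$ and $\|h''\|\le C\ell^2\Gamma$. Using $\nu\le CL\ell$, we find
\begin{equation}
\frac{a_1+a_2}\Gamma\le CL\ell^3,\qquad\frac{a_1^2}\Gamma\le C\Big(\frac{\ell^4}\Gamma+L\ell^3\Big).
\end{equation}
The schedule~\eqref{eq:ramp} has $\int_0^1ds/\Gamma\le CL/\ell$. Equation~\eqref{eq:adia} is thus at most $CL\ell^3/T$, which proves Eq.~\eqref{eq:time}.

\subsection{Minimal preparation time}\label{app:lower}

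The Kondo singlet has a Fermi edge of width $O(1/L)$, and we show that a short evolution cannot create one. At $M=0$, consider the normalized orbitals
\[
f_p(j)=\sqrt{2/L}\,\sin(\pi j/L)\,e^{ipj}.
\]
They vanish on site $0$, so their operators commute with the impurity terms. Direct substitution gives $hf_p=\omega_pf_p+r_p$, with $\omega_p=-2\cos p\,\cos(\pi/L)$ and $\|r_p\|\le2\pi/L$. If $\hat c(f)$ annihilates an up fermion in the orbital $f$, then
\begin{equation}
(\hat H-\mu\hat N-\Omega+\omega_p-\mu)\,\hat c(f_p)\ket\psi=-\hat c(r_p)\ket\psi .
\end{equation}
Here $\hat H-\mu\hat N-\Omega\ge0$ and $|\mu|\le\pi/L$. For $\omega_p>\mu$, the occupation $n(p)$ of $f_p$ is therefore at most $\|r_p\|^2/(\omega_p-\mu)^2$. For $\omega_p<\mu$, the adjoint commutator gives the same bound on $1-n(p)$.

At $p_\pm=\pi/2\pm20/L$ and large $L$, we have $|\omega_{p_\pm}-\mu|\ge8\pi/L$. Thus $n(p_-)-n(p_+)\ge7/8$ in $\ket\psi$, and this difference is at least $3/8$ in any state within distance $1/4$ of it.

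For the evolutions allowed in Sec.~\ref{sec:prep}, the Lieb--Robinson bound gives $|\langle\hat c^\dagger_{i\up}\hat c_{j\up}\rangle|\le Ce^{CT-c|i-j|}$, independently of the on-site terms~\cite{BHV,NSY}. Dropping the terms with $|i-j|>d$, for a suitable integer $d\le C(1+T)$, changes $n(p)$ by at most $1/16$. What remains is a trigonometric polynomial in $p$ of degree at most $d$, which stays within $1$ of the value $1/2$. By Bernstein's inequality its slope is at most $d$. It must drop by at least $1/4$ over an interval $40/L$, so $d\ge L/160$. Hence $T\ge cL$ for large $L$.

\section{The uncompensated seven-site ring}\label{app:seven}

We set $t=1$, $U=2.75K$ and $0<K\le1$. The dark level at the Fermi energy is $\eps_F=\eps_3(0)=0.4450\ldots$ We show that $E_N-N\eps_F$ for the bright chain has its unique minimum at $N=4$.

The bright levels solve
\begin{equation}
u(\eps)=\eps-\frac{2(\eps^2+\eps-1)}{\eps^3+\eps^2-2\eps-1}=\eps+\sum_{k=1}^3\frac{v_k}{e_k-\eps},
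\end{equation}
with $e_k=-2\cos[(2k-1)\pi/7]$ and $v_k=\frac27(4-e_k^2)$. In particular $e_2=-\eps_F$, $e_3=1.2469\ldots$, $v_2>1.08$ and $v_3>0.69$. We need three estimates.

First, $u(1)=3$ shows that $\eps_3(U)<1$. The function
\[
\frac{u(\eps)}{\eps-\eps_F}=1+\sum_k\frac{v_k}{(e_k-\eps)(e_k-\eps_F)}
\]
is convex on $[\eps_F,1]$, with end values $7/2$ and $3/(1-\eps_F)<5.5$. Hence $x\equiv\eps_3(U)-\eps_F>K/2$.

Second, the inequality of arithmetic and geometric means gives $1/w_3=u'(\eps)>1+8\sqrt{v_2v_3}/(e_3-e_2)^2>3$.

Third, the spacings next to $\eps_3(U)$ exceed $5K/4$. Below it, $\eps_3-\eps_2>2\eps_F+K/2$. Above it, the first two Lanczos sites give $\eps_4\ge U/2+\sqrt2$, so $\eps_4-\eps_3>U/2$.

Let $E^0_4$ be the energy of the closed shell of $h(U)$ with four fermions. By the variational principle, $E_4\le E_4^0$. The exchange term has its spectrum in $[-\frac34K,\frac14K]$. Without exchange, $E_N-N\eps_F$ exceeds $E^0_4-4\eps_F$ by more than $2\eps_F>\frac34K$ for $N\le3$, and by at least $2x>K$ for $N\ge6$. These particle numbers are thus excluded.

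For $N=5$ the ground state is a singlet. Write it as $\zeta\ket{\psi_0}+\ket\phi$, where $\ket{\psi_0}$ is the lowest singlet without exchange and $\ket\phi$ is orthogonal to it. The exchange has expectation $-\frac34Kw_3$ in $\ket{\psi_0}$, and its matrix element between $\ket{\psi_0}$ and $\ket\phi$ is at most $\frac K2\|\phi\|$ in modulus. The three estimates give
\begin{equation}
\begin{split}
E_5-E_4^0-\eps_F&>\tfrac K4|\zeta|^2-K|\zeta|\,\|\phi\|+K\|\phi\|^2\\
&=K\big(\tfrac12|\zeta|-\|\phi\|\big)^2\ge0 .
\end{split}
\end{equation}

Three dark fermions minimize the dark energy measured from $\eps_F$. The ground level of the seven-fermion ring is therefore the product of a bright doublet and a dark doublet. The operator $\hat S^+$ has a nonzero matrix element between the ground states of the sectors $(2,3)$ and $(3,2)$, because all its terms have the same sign. By the Wigner--Eckart theorem $\langle\hat S^z\rangle\ne0$ in the bright doublet, so $\chi_{zz}$ follows a Curie law at low temperature.

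\end{document}
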